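\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\q}{\mathfrak q}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Degree bounds for smooth splines with hanging vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A15; Secondary 13D40, 41A25, 65N30}
\keywords{spline, hanging vertex, dimension formula, approximation order}

\begin{abstract}
Let $\Delta$ be a partition of a polygon into triangles which need not meet edge to edge. If the hanging vertices form no cycle, Schumaker and Wang found the dimension and approximation power of a space of $C^r$ supersplines on $\Delta$ in degree $k\ge 4r+1$. We treat the full space $C^r_k(\Delta)$. Without cycles, its dimension is given by Schumaker's formula and its approximation order is optimal for $k\ge 3r+2$. With arbitrary cycles, the formula holds for $k\ge 4r+3$. Refining a single triangle can make it fail for $k=3r$.
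\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be a finite set of triangles with disjoint interiors, whose union $\Omega\subseteq\R^2$ is a closed topological disk. The \emph{vertices} of $\Delta$ are the vertices of its triangles, and they cut the sides of the triangles into \emph{edges}. A vertex is \emph{hanging} if it lies in the relative interior of a side, and $\Delta$ is \emph{conforming} if no vertex is hanging. Write $C^r_k(\Delta)$ for the space of $C^r$ functions on $\Omega$ which are polynomials of degree at most $k$ on each triangle. If $\Delta$ has $f_1$ interior edges and $f_0$ interior vertices, Schumaker's formula \cite{schu} predicts that its dimension is
\begin{equation}\label{eq:P}
P_\Delta(r,k)=\binom{k+2}{2}+\binom{k-r+1}{2}f_1-\left(\binom{k+2}{2}-\binom{r+2}{2}\right)f_0+\sum_v\sigma_v .
\end{equation}
Here $v$ runs over the interior vertices, $n_v$ is the number of distinct slopes of edges at $v$, and $\sigma_v=\sum_{j=1}^{k-r}\max\{r+1+j(1-n_v),0\}$.

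For conforming $\Delta$, the prediction was confirmed for $k\ge 4r+1$ by Alfeld--Schumaker \cite{as}, for $k\ge 3r+2$ by Hong \cite{hong}, and recently for $k=3r+1$ by Wu--Deng \cite{wd}. It can fail in degrees as large as about $2.2r$ \cite{ssy}. The approximation order is $k+1$ when $k\ge 3r+2$, by de Boor--H\"ollig \cite{bh} and, with constants depending only on the smallest angle, by Chui--Hong--Jia \cite{chj}. For $r\ge1$, de Boor--Jia \cite{bj} show that this order is not attained in general when $k\le 3r+1$.

Hanging vertices appear as soon as one triangle is refined and its neighbors are not. The best results we know in this setting are due to Schumaker--Wang \cite{sw}. For $r\ge1$ they work with a subspace of $C^r_k(\Delta)$ having extra smoothness $2r$ at the vertices, in degree $k\ge 4r+1$, and they assume that the hanging vertices form no cycle. Bounds for general polygonal meshes, such as $k\ge(2F-1)(r+1)-1$ in \cite{dip}, depend on the largest number $F$ of edges of a cell, and this number grows with the number of hanging vertices.

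This leaves two questions. Does the classical theory in degree $3r+2$ survive the introduction of hanging vertices? And is there a degree, depending only on $r$, from which \eqref{eq:P} holds for \emph{every} partition into triangles? We answer both in the affirmative. Cycles, and the local size $h_T$ and neighborhood $U_T$ of a triangle, are defined in Definition~\ref{def:comp}. Partitions obtained from a conforming one by repeated bisection or subdivision into four have no cycles.

\begin{thm}\label{main}
Let $\Delta$ be as above, with any number of hanging vertices.
\begin{enumerate}
\item If $\Delta$ is acyclic and $k\ge 3r+2$, then $\dim C^r_k(\Delta)=P_\Delta(r,k)$.
\item If $k\ge 4r+3$, then $\dim C^r_k(\Delta)=P_\Delta(r,k)$ with no hypothesis on cycles.
\item If $\Delta$ is acyclic and $k\ge 3r+2$, there is a linear map $\Pi:C^{k+1}(\R^2)\to C^r_k(\Delta)$ such that
\[
\|f-\Pi f\|_{L^\infty(T)}\le C\,h_T^{k+1}\max_{|\alpha|=k+1}\|D^\alpha f\|_{L^\infty(U_T)}\qquad\text{for all }T\in\Delta .
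\]
The constant $C$ depends only on $k$ and the mesh parameters $\theta,L,\kappa$ of Definition~\ref{def:comp}.
\item There is an acyclic $\Delta$ with seven triangles such that, for all $r\ge 1$,
\[
\dim C^r_k(\Delta)\ge P_\Delta(r,k)+\binom{3r-k+2}{2}\qquad\text{for }2r+1\le k\le 3r .
\]
\end{enumerate}
\end{thm}

\noindent By \cite{bj} the degree in (3) is best possible for $r\ge1$. By (4), the degree in (1) is within one of best possible, and \eqref{eq:P} can only hold on all acyclic partitions in degrees $k\ge 2r+1$ if
\begin{center}$k\ge 3r+1$.\end{center}

\section{Algebraic preliminaries}

Put $m=r+1$. Let $\PP=\R[x,y]$, let $\PP_k$ be the polynomials of degree at most $k$, and let $N=\dim\PP_k$. For a segment $E$, let $\ell_E$ be a nonzero polynomial of degree one vanishing on $E$. As usual \cite{ls}, a piecewise polynomial is $C^r$ exactly when its jump across each interior edge $\tau$ is divisible by $\ell_\tau^m$. For an interior vertex $v$, let $J(v)$ be the ideal generated by the $\ell_\tau^m$ with $v\in\tau$. Schumaker's local computation \cite{schu}, see also \cite{ss}, states that
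\begin{equation}\label{eq:local}
\dim \PP_k/(J(v)\cap\PP_k)=\binom{r+2}{2}+\sigma_v\qquad\text{for }k\ge r .
\end{equation}
If $\Delta$ has $f_2$ triangles, then $f_2-f_1+f_0=1$. Setting $e=N-\binom{k-r+1}{2}$, we may therefore rewrite \eqref{eq:P} as
\begin{equation}\label{eq:chi}
P_\Delta(r,k)=f_2N-f_1e+\sum_v\dim \PP_k/(J(v)\cap\PP_k).
\end{equation}

\begin{defn}\label{def:comp}
Call two sides of triangles \emph{linked} if they overlap in a segment. The union of the sides in a class of the resulting equivalence relation is a segment $E$, called a \emph{composite edge}, of length $|E|$. Write $E'\to E$ if an endpoint of $E'$ lies in the relative interior of $E$. We say that $\Delta$ is \emph{acyclic} if this directed graph has no directed cycle.

In that case, let $L$ be the length of the longest directed path, let $\kappa\ge 1$ satisfy $|E'|\le\kappa|E|$ for every arrow $E'\to E$, and let $\theta$ be the smallest angle of a triangle. For $T\in\Delta$, let $U_T$ be the convex hull of the three composite edges containing its sides and of all composite edges reachable from them along arrows. Put $h_T=\diam U_T$.
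\end{defn}

A point in the relative interior of $E$ is in the relative interior of one of its sides, for otherwise the sides to its left would not be linked to those to its right. Some triangle then contains a half disk centered at that point. Hence \emph{a vertex is interior to at most one composite edge}, and all other composite edges through it end there and have a different slope.

To see that refinement produces acyclic partitions, suppose that $\Delta$ arises from a conforming triangulation by repeatedly splitting a triangle along segments which join points of its boundary and do not cross. A hanging vertex was created on a segment drawn before all the other segments through that vertex. So each arrow points to an older segment, and there is no cycle.

A \emph{corner} is a pair $c=(T,v)$, where $v$ is one of the three vertices of the triangle $T$. Let $E_c^-$ and $E_c^+$ be the composite edges containing the two sides of $T$ at $v$, in counterclockwise order about $v$. The ideal
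\[
Q_c=\big\langle \ell_{E_c^-}^m,\ \ell_{E_c^+}^m\big\rangle
\]
is a complete intersection of colength $m^2$, and it contains every polynomial vanishing to order $2r+1$ at $v$. Consider the map
\[
\Phi:\ \bigoplus_E \PP_k/(\langle\ell_E^m\rangle\cap\PP_k)\longrightarrow\bigoplus_c\PP/Q_c,\qquad
\Phi(g)_c=g_{E_c^-}-g_{E_c^+},
\]
where $E$ runs over all composite edges, including those on $\partial\Omega$.

\begin{defn}\label{def:rel}
A \emph{relation} is a family $\omega=(\omega_c)$ of linear functionals on the spaces $\PP/Q_c$ which annihilates the image of $\Phi$. For a vertex $v$ on a composite edge $E$, put
\[
\phi_{v,E}=\sum_{c\text{ at }v,\ E_c^-=E}\omega_c\ -\sum_{c\text{ at }v,\ E_c^+=E}\omega_c .
\]
The relation is \emph{local} if every $\phi_{v,E}$ is zero.
\end{defn}

Each $\phi_{v,E}$ is a functional on $\PP$ which kills $\langle\ell_E^m\rangle$. For a relation we have
\begin{align}
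\sum_{v\in E}\phi_{v,E}&=0\ \text{ on }\PP_k &&\text{for each composite edge }E,\label{eq:edge}\\
\sum_{E\ni v}\phi_{v,E}&=0\ \text{ on }\PP &&\text{for each vertex }v.\label{eq:vertex}
\end{align}
The first equation restates that $\omega$ annihilates the image of $\Phi$. The second holds because each $\omega_c$ occurs once with each sign.

Fix $v$, and form a directed graph with a node for each composite edge through $v$ and an arc from $E_c^-$ to $E_c^+$ for each corner $c$ at $v$. The triangles containing $v$ form a fan. If one of them has a flat angle at $v$, the two rays bounding that angle give a single node, and all other rays give distinct nodes. So the graph is a directed cycle when $v$ is interior, and a directed path when $v\in\partial\Omega$. In particular $\phi_{v,E}$ involves at most two corners.

\begin{prop}\label{prop:dim}
Let $k\ge 3r+1$. Every element of $\ker\Phi$ comes from a spline, and
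\[
\dim C^r_k(\Delta)=P_\Delta(r,k)+\dim\big(\text{relations}\,/\,\text{local relations}\big).
\]
\end{prop}

\begin{proof}
Let $s$ be a spline. Its pieces $s_T$, on the triangles having a side in $E$, are all congruent modulo $\ell_E^m$. Their common classes $g_E$ form an element of $\ker\Phi$.

Conversely, let $g\in\ker\Phi$, and fix a triangle $T$ with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$. The monomials $\lambda^\alpha$ with $|\alpha|=k$ form a basis of $\PP_k$. A class modulo $\lambda_i^m$ prescribes the coefficients with $\alpha_i\le r$, and a class modulo $\langle\lambda_i^m,\lambda_j^m\rangle$ prescribes those with $\alpha_i,\alpha_j\le r$. Thus $\Phi(g)=0$ says that the three prescriptions on $T$ are consistent. Choosing the remaining coefficients freely gives all the splines which induce $g$.

Let $\beta$ be the number of free coefficients on one triangle. Since $k>3r$, no $\alpha$ has all three entries at most $r$, and inclusion--exclusion gives $N=\beta+3e-3m^2$. If there are $K$ composite edges, then
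\[
\dim C^r_k(\Delta)=f_2\beta+Ke-3f_2m^2+\dim\coker\Phi=f_2N-(3f_2-K)e+\dim\coker\Phi .
\]

We claim that $3f_2-K=f_1$. The sides making up a composite edge $E$ are the nodes of a connected graph whose links are the interior edges contained in $E$. Order the links from left to right. The right endpoint of a link is the right endpoint of one of its two sides, and that side belongs to no later link. Hence the graph is a tree, and has one more node than it has links. Summing over $E$ proves the claim.

Finally, the relations form the dual of $\coker\Phi$. At a boundary vertex the corners form a path, so the vanishing of all $\phi_{v,E}$ forces $\omega_c=0$. At an interior vertex they form a cycle, so it forces all $\omega_c$ to equal one functional, which may be any functional killing $\sum_c Q_c=J(v)$. Since $k\ge 2r$, the space $\PP_k$ surjects onto $\PP/J(v)$. The local relations therefore have dimension $\sum_v\dim\PP_k/(J(v)\cap\PP_k)$, and we conclude by \eqref{eq:chi}.
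\end{proof}

The next two lemmas describe how much interpolation a single composite edge can support. Choose coordinates so that it lies on the line $y=0$, and identify a point of this line with its first coordinate $v$. The ideal of a corner at $v$ with a side on the line has the form
\[
Q(v,t)=\langle y^m,\ (x-v+ty)^m\rangle\qquad\text{for some }t\in\R .
\]
Initial ideals attached to powers of linear forms are used in a similar way in \cite{td,dy}. We need a version which is uniform in the slopes.

\begin{lem}\label{lem:pade}
For $0\le a\le r$ put $b_a=m+\lfloor (m-a)/2\rfloor$. There is a polynomial
\[
F_a\in Q(v,t)\cap Q(v,t')\qquad\text{with}\qquad F_a\equiv y^a(x-v)^{b_a}\pmod{y^{a+1}},
\]
whose coefficients are polynomials in $v,t,t'$.
\end{lem}

\begin{proof}
Let $j=\lfloor (m-a)/2\rfloor$. Counting unknowns, there are polynomials $A,B$ of degree at most $j$, not both zero, with
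\[
A(u)\equiv(1+u)^mB(u)\pmod{u^{2j+1}} .
\]
Suppose that $A(0)=0$. Then $B(0)=0$, and $A/u-(1+u)^mB/u$ vanishes to order at least $2j$ at $u=0$. As a polynomial in $w=1+u$, its exponents lie in the disjoint ranges $[0,j-1]$ and $[m,m+j-1]$, so it is nonzero and has at most $2j$ terms. By the Vandermonde determinant, such a polynomial cannot vanish to order $2j$ at $w=1$. So we may normalize $A(0)=1$.

Put $\lambda=x-v+ty$ and $\eta=(t'-t)y$, and let $F_a=y^a\lambda^{m+j}A(\eta/\lambda)$. This is divisible by $\lambda^m$ and has the stated form modulo $y^{a+1}$. The difference
\[
F_a-y^a(\lambda+\eta)^m\lambda^jB(\eta/\lambda)
\]
is divisible by $y^{a+2j+1}$, hence by $y^m$. Since $\lambda+\eta=x-v+t'y$, we also have $F_a\in Q(v,t')$.
\end{proof}

\begin{lem}\label{lem:hermite}
Let $v_1,v_2,v_3$ be distinct. Put $\q_i=Q(v_i,t_i)\cap Q(v_i,t_i')$ for $i=1,2$, and $\q_3=Q(v_3,t_3)$.
\begin{enumerate}
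\item If $k\ge 3r+2$, then $\PP_k\to\PP/\q_1\oplus\PP/\q_2$ is onto. For $v_1=0$, $v_2=1$ and $p_1,p_2\in\PP_k$, a solution $g\in\PP_k$ of $g\equiv p_i\pmod{\q_i}$ is given by a linear function of $(p_1,p_2)$ whose coefficients are polynomials in the $t_i,t_i'$.
\item If $k\ge 4r+3$, then $\PP_k\to\PP/\q_1\oplus\PP/\q_2\oplus\PP/\q_3$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
For each $a\le r$, the ideal $\q_i$ contains an element $F_{i,a}\equiv y^a(x-v_i)^{b_{i,a}}\pmod{y^{a+1}}$. For $i=1,2$ we take $b_{i,a}=b_a$ and use Lemma~\ref{lem:pade}. For $i=3$ we take $b_{3,a}=m$ and $F_{3,a}=y^a(x-v_3+t_3y)^m$.

Given polynomials $p_i$, we construct $g$ in steps $a=0,\dots,r$. Suppose that the classes still to be matched are represented by polynomials $y^aG_i(x,y)$; for $a=0$ take $G_i=p_i$. Univariate Hermite interpolation gives $h(x)$, of degree less than $\sum_i b_{i,a}$, and polynomials $u_i(x)$ with
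\[
G_i(x,0)=h(x)+(x-v_i)^{b_{i,a}}u_i(x).
\]
Add $y^ah$ to $g$. The classes which now remain are represented by $y^aG_i-y^ah-u_iF_{i,a}$, and these are divisible by $y^{a+1}$. After step $r$ nothing remains, as $y^m\in\q_i$.

Since $a+2b_a\le 3m$, the degree of $y^ah$ is at most $3m-1=3r+2$ in case (1), and at most $4m-1=4r+3$ in case (2). Every step is linear, and the slopes enter only through the coefficients of the $F_{i,a}$. This gives the last assertion of (1).
\end{proof}

\section{Proof of Theorem}

\subsection*{The dimension formula}
By Proposition~\ref{prop:dim}, to prove (1) and (2) we must show that every relation $\omega$ is local. Call a pair $(v,E)$ \emph{active} if $\phi_{v,E}\ne0$, and call $E$ active if it belongs to an active pair. Let $w(E)$ be the number of active pairs $(v,E')$ with $E'\ne E$ and $v$ in the relative interior of $E$. In such a pair, $v$ is an endpoint of $E'$.

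\begin{lem}\label{lem:weight}
Let $E$ be active. If $k\ge 3r+2$ then $w(E)\ge1$, and if $k\ge 4r+3$ then $w(E)\ge 2$.
\end{lem}

\begin{proof}
Let $v_1,v_2$ be the endpoints of $E$. The functional $\phi_{v_i,E}$ involves at most two corners, so it kills an ideal $\q_i$ of the form in Lemma~\ref{lem:hermite}.

Suppose that $w(E)=0$. By \eqref{eq:vertex}, $\phi_{v,E}=0$ at every vertex $v$ interior to $E$. Then \eqref{eq:edge} says that the functional $(\phi_{v_1,E},\phi_{v_2,E})$ on $\PP/\q_1\oplus\PP/\q_2$ vanishes on the image of $\PP_k$. For $k\ge3r+2$ it is zero by Lemma~\ref{lem:hermite}(1), so $E$ is not active.

Suppose that $w(E)=1$, and let $(v_3,E')$ be the pair counted. By \eqref{eq:vertex}, $\phi_{v,E}=0$ at the other vertices interior to $E$, and
\[
\phi_{v_3,E}=-\phi_{v_3,E'} .
\]
So $\phi_{v_3,E}$ kills $\langle\ell_E^m,\ell_{E'}^m\rangle$, however many inactive edges meet at $v_3$. As $E$ and $E'$ have different slopes, this ideal has the form $\q_3$. For $k\ge 4r+3$, equation \eqref{eq:edge} and Lemma~\ref{lem:hermite}(2) again show that $E$ is not active.
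\end{proof}

Assume that $\omega$ is not local, so that there are $n\ge1$ active composite edges. If $\Delta$ is acyclic, one of them receives no arrow from an active edge, and this one has $w(E)=0$. For $k\ge 3r+2$ this contradicts Lemma~\ref{lem:weight}, and (1) follows.

For arbitrary $\Delta$ we count endpoints. There are $2n$ pairs $(v,E')$ with $E'$ active and $v$ an endpoint of $E'$. Each contributes to at most one $w(E)$, because $v$ is interior to at most one composite edge. An extreme point of the convex hull of the active edges is an endpoint of one of them and is interior to none of them. Hence
\[
\sum_{E\text{ active}}w(E)\le 2n-1 .
\]
For $k\ge 4r+3$, Lemma~\ref{lem:weight} says that the sum is at least $2n$. This proves (2).

\subsection*{Approximation order}
We process the composite edges in an order compatible with the arrows, as is done for hanging vertices in \cite{sw} and for T-meshes in \cite{mou}. As in \cite{chj}, the conditions imposed at a vertex are chosen so that nearly collinear edges do not affect the constants. Below, $C$ denotes constants depending only on $k,\theta,L,\kappa$.

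For a composite edge $E$, let $U_E$ be the convex hull of $E$ and the composite edges reachable from it. Put
\[
\delta_E=(\diam U_E)^{k+1}\max_{|\alpha|=k+1}\|D^\alpha f\|_{L^\infty(U_E)},\qquad
\|p\|_E=\max_{z\in E,\ |\alpha|\le k}|E|^{|\alpha|}\,|D^\alpha p(z)|\quad\text{for }p\in\PP_k .
\]
Let $\tau_z$ be the Taylor polynomial of $f$ of degree $k$ at $z$. By Taylor's theorem, $\|\tau_z-\tau_{z'}\|_E\le C\delta_E$ for $z,z'\in E$.

We construct polynomials $g_E\in\PP_k$, linear in $f$, by induction on the length of the longest path starting at $E$. For a vertex $v$, set $p_v=g_{E^*}$ if $v$ is interior to a composite edge $E^*$, and $p_v=\tau_v$ otherwise. We require that
\begin{align}
g_E-p_v&\in Q_c &&\text{whenever $c$ is a corner at $v$ with a side in $E$,}\label{eq:compat}\\
\|g_E-\tau_z\|_E&\le C\delta_E &&\text{for all }z\in E .\label{eq:est}
\end{align}

Let $v,v'$ be the endpoints of $E$. If $v$ is interior to $E^*$, then $E\to E^*$, so $p_v$ has already been defined. Moreover $\delta_{E^*}\le\delta_E$ and $|E|\le\kappa|E^*|$, so \eqref{eq:est} for $E^*$ gives
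\[
|E|^{|\alpha|}\,|D^\alpha(p_v-\tau_v)(v)|\le C\delta_E\qquad\text{for }|\alpha|\le k .
\]
Thus $\|p_v-\tau_v\|_E\le C\delta_E$, which is trivial if $v$ is not hanging. The same holds at $v'$, and hence $\|p_{v'}-p_v\|_E\le C\delta_E$.

Apply a similarity taking $v,v'$ to $(0,0),(1,0)$. The corners at $v$ and $v'$ with a side in $E$ determine ideals $\q_1,\q_2$ as in Lemma~\ref{lem:hermite}, with all $|t_i|,|t_i'|\le\cot\theta$; if there is only one corner, take $t_i'=t_i$. Part (1) of that lemma gives $u\in\PP_k$ with
\[
u\in\q_1,\qquad u-(p_{v'}-p_v)\in\q_2,\qquad \|u\|_E\le C\,\|p_{v'}-p_v\|_E .
\]
Set $g_E=p_v+u$. Then \eqref{eq:est} holds, and \eqref{eq:compat} holds at both endpoints. At a vertex interior to $E$, condition \eqref{eq:compat} holds because the polynomial attached to that vertex is $g_E$ itself. The induction has at most $L+1$ stages, so the constants remain under control.

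By \eqref{eq:compat}, $\Phi(g)=0$. On each triangle $T$, define $s_T$ as in the proof of Proposition~\ref{prop:dim}, taking the free coefficients from $g_E$ for one fixed side of $T$. The $s_T$ form a spline $\Pi f$.

Put $\delta_T=h_T^{k+1}\max_{|\alpha|=k+1}\|D^\alpha f\|_{L^\infty(U_T)}$, and let $\tau$ be the Taylor polynomial of $f$ at a vertex of $T$. If $E$ contains a side of $T$, then $\diam T\le |E|/\sin\theta$ and $\delta_E\le\delta_T$. So \eqref{eq:est} and Taylor's theorem give
\[
\|g_E-\tau\|_{L^\infty(T)}\le C\delta_T,\qquad \|f-\tau\|_{L^\infty(T)}\le C\delta_T .
\]
In the basis $\lambda^\alpha$, every coefficient of $s_T-\tau$ is a coefficient of one of the three polynomials $g_E-\tau$. The coefficient norm and the $L^\infty(T)$ norm on $\PP_k$ are equivalent, with constants depending only on $k$, by affine invariance. Hence $\|f-s_T\|_{L^\infty(T)}\le C\delta_T$, proving (3).

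\subsection*{Failure in degree $3r$}
Subdivide a triangle into four, and then subdivide the middle piece $T_0$ into four. This gives the acyclic partition $\Delta$ below. Its only interior vertices are the hanging vertices $v_1,v_2,v_3$.
\begin{center}
\begin{tikzpicture}[scale=0.62]
\draw[thick] (0,0)--(8,0)--(4,6.4)--cycle;
\draw[thick] (4,0)--(6,3.2)--(2,3.2)--cycle;
\draw[thick] (4,3.2)--(3,1.6)--(5,1.6)--cycle;
\fill (4,3.2) circle (3pt) node[above] {$v_1$};
\fill (3,1.6) circle (3pt) node[below left] {$v_2$};
\fill (5,1.6) circle (3pt) node[below right] {$v_3$};
\end{tikzpicture}
\end{center}
Let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates of $T_0$, with $\lambda_i(v_i)=0$, and identify $\PP_k$ with the forms of degree $k$ in $R=\R[\lambda_1,\lambda_2,\lambda_3]$. Orient the edges. Since $\Omega$ is a disk, taking jumps identifies $C^r_k(\Delta)/\PP_k$ with the kernel of the boundary map
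\[
\partial:\ \bigoplus_{\tau}\langle\ell_\tau^m\rangle_k\longrightarrow\bigoplus_{i=1}^3J(v_i)_k ,
\]
where $\tau$ runs over the interior edges; see \cite{ss}. Counting dimensions with \eqref{eq:local} gives
\[
\dim C^r_k(\Delta)=P_\Delta(r,k)+\dim\coker\partial .
\]
As in \cite{ssy}, we bound this cokernel from below using the Hilbert function of a complete intersection. Let
\[
A=R/\langle\lambda_1^m,\lambda_2^m,\lambda_3^m\rangle,\qquad
\psi:\ \bigoplus_i J(v_i)_k\longrightarrow A_k,\quad \psi(q_1,q_2,q_3)=q_1+q_2+q_3 .
\]
An edge joining two of the $v_i$ contributes to two summands with opposite signs. Every other interior edge lies on a line $\lambda_i=0$. Hence $\psi\circ\partial=0$.

The edge $\overline{v_2v_3}$ lies on the line $\ell=\lambda_2+\lambda_3-\lambda_1=0$, so the image of $\psi$ contains $\ell^mA_{k-m}$. By Stanley's theorem \cite{sta}, multiplication by $(\lambda_1+\lambda_2+\lambda_3)^{2k-3r}$ is a bijection $A_{3r-k}\to A_k$ for $3r/2\le k\le 3r$. The same is true for $\ell$, since $\lambda_1\mapsto-\lambda_1$ is an automorphism of $A$. If $k\ge 2r+1$, then $2k-3r\ge m$, so $\psi$ is onto. For $2r+1\le k\le 3r$ we obtain
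\[
\dim\coker\partial\ \ge\ \dim A_k=\dim A_{3r-k}=\binom{3r-k+2}{2},
\]
where the last equality holds because $3r-k<m$. This proves (4), and completes the proof of Theorem~\ref{main}. \qed

\bigskip
\noindent{\bf Remarks and Open Questions}: The approximation constant in Theorem~\ref{main}(3) needs no lower bound on the size of a triangle relative to the edge on which it hangs, and it does not deteriorate when two edges become collinear. For conforming $\Delta$ we have $L=0$, and parts (1) and (3) give short proofs of the dimension formula of \cite{hong} and of a uniform norm version of the estimate of \cite{chj}. Our arguments do not decide the following.
\begin{enumerate}
\item Does \eqref{eq:P} hold for acyclic $\Delta$ in the one remaining degree $k=3r+1$, as it does for conforming $\Delta$ by \cite{wd}?
\item Can cycles make \eqref{eq:P} fail in some degree with $3r+2\le k\le 4r+2$?
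\item Can the constant in Theorem~\ref{main}(3) be made independent of $L$, and does such an estimate hold in the presence of cycles?
\end{enumerate}

\end{document}
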